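\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof of the Steiner Path Aggregation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that each of $k$ terminals in an arc-colored directed multigraph has a monochromatic path to a common root. Chen, Hathcock, Hershkowitz, and Ravi proved that one can efficiently find an arborescence in which every terminal reaches the root with at most $2\log_{4/3}k\approx 4.82\log_2 k$ color switches. We give a short proof of their theorem, with the stronger bound $2\log_2 k$. Put a token of weight one on each terminal. Repeatedly delete the path that carries the least weight, slide its tokens forward onto the remaining paths, and double their weights. The arcs traversed by the tokens form the required arborescence.
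\end{abstract}

\section{Introduction}

An instance of the \emph{Steiner Path Aggregation Problem} consists of a directed multigraph $G=(V,A)$ with colored arcs, a root $r$, and a set $R\subseteq V\setminus\{r\}$ of $k\ge 1$ \emph{terminals}. Each terminal $v$ has a monochromatic path $P_v$ to $r$, its \emph{proposed path}. These paths may cross one another arbitrarily. The task is to replace them by one arborescence in which no terminal changes color often on its way to $r$.

The problem is due to Chen, Hathcock, Hershkowitz, and Ravi~\cite{CHHR25}. They note that on trees with parallel arcs, the heavy path decomposition of Sleator and Tarjan~\cite{ST83} achieves logarithmically many switches, and that complete binary trees force $\log_2 k-O(1)$ switches. Their main theorem is that $2\log_{4/3}k$ switches suffice in every graph.

Their proof, the only earlier one we know of, builds a forest in rounds. A round grows a maximal family of vertex-disjoint prefixes of proposed paths, records in an auxiliary graph which prefixes block which, and 3-colors that graph to select prefixes to merge. It then repairs the forest by removing arcs chosen in earlier rounds. The analysis is an induction on four conditions, with cases according to how new paths cut old components. This leads to the following question.
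\begin{quote}\centering
\textit{Can the paths be aggregated by a single greedy rule\\ that never takes back an arc?}
\end{quote}

\paragraph{Our Contributions} We give such a rule. It proves the theorem of~\cite{CHHR25} in full, including the deterministic polynomial-time algorithm, and it improves the constant.

\begin{theorem}\label{thm:main}
Let $G$ be an arc-colored directed multigraph in which each of $k\ge1$ terminals has a monochromatic path to a root $r$. In deterministic polynomial time, one can find an $r$-arborescence in $G$ that contains all terminals and whose terminal-to-root paths each have at most $2\log_2 k\le 2\log_{4/3}k$ color switches.
\end{theorem}

The proof consists of one observation about out-degrees and one telescoping product. It needs no disjoint prefixes, auxiliary graph, graph coloring, or repair step, and it invokes no outside result.

\paragraph{Problem Difficulty} Two proposed paths can visit the same vertices in opposite orders, so choosing arcs from both can close a cycle. The algorithm of~\cite{CHHR25} deals with this by letting paths that are still active overwrite the arcs of those that have been retired. Most of its analysis concerns the effects of this overwriting. We also retire paths over time and give precedence to those that survive longer. The difference is that we postpone choosing an arc out of a vertex until the last path through that vertex is retired. After that, no path remains that could overwrite the choice.

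\paragraph{Algorithm Intuition} Think of each terminal as a token waiting on its proposed path. We delete the paths one at a time. When a token's path is deleted, the token moves forward along it just far enough to transfer to a remaining path. The tokens trace out an arborescence for \emph{every} order of deletion, so we are free to choose the order to make transfers rare. When $j$ paths remain, one of them carries at most a $1/j$ fraction of the tokens. Always deleting such a path would give an average of at most $\sum_{j=2}^k 1/j\le\ln k$ transfers per token. To control the maximum instead, we weight the tokens and double a token's weight whenever it transfers.

This last step is the iterative reweighting technique that Welzl~\cite{Wel88} and Chazelle and Welzl~\cite{CW89} used to build spanning trees of low crossing number; see~\cite{AHK12} for a survey of multiplicative weights. What we add is the deletion process that lets the technique apply to path aggregation.

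\section{Preliminaries and Notation}

Write $n=|V|$. Walks and paths are directed, and a path repeats no vertex. An \emph{$r$-arborescence} is a tree containing $r$ with all arcs directed toward $r$. A \emph{color switch} on a path is a pair of consecutive arcs of different colors. The following term is from~\cite{CHHR25}.

\begin{definition}[$\alpha$-Switching Arborescence]
An $r$-arborescence is \emph{$\alpha$-switching} if every terminal belongs to it and has at most $\alpha$ color switches on its path to $r$.
\end{definition}

We will recognize arborescences by a standard criterion.

\begin{lemma}\label{lem:tree}
Let $T$ be a union of walks ending at $r$. If no arc of $T$ leaves $r$ and at most one leaves any other vertex, then $T$ is an $r$-arborescence and each of the walks is a path.
\end{lemma}
\begin{proof}
Every vertex of $T$ can reach $r$. Thus $T$ is connected and has exactly $|V(T)|-1$ arcs, so it is a tree directed toward $r$. A walk in such a tree repeats no vertex.
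\end{proof}

\section{Path Deletion Algorithm}

If the proposed paths are not supplied, a graph search in each color class finds them. Since $k(k+1)/2\le k^2$, Theorem~\ref{thm:main} therefore follows from this sharper form.

\begin{theorem}\label{thm:restated}
Given the $k$ proposed paths, Algorithm~\ref{alg:delete} computes a $\log_2\frac{k(k+1)}{2}$-switching arborescence in polynomial time.
\end{theorem}

\paragraph{Algorithm Overview} The algorithm keeps the set $\mathcal P$ of proposed paths that have not yet been deleted, and one weighted token per terminal. At the start of every round, each token is \emph{assigned} to exactly one path of $\mathcal P$ and sits at a vertex of that path. The \emph{load} of a path is the total weight of the tokens assigned to it. A round deletes a path of least load and moves its tokens forward, possibly by zero arcs.

\begin{algorithm}[ht]
\caption{\texttt{Path Deletion}}
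\label{alg:delete}
\DontPrintSemicolon
$\mathcal P\gets\{P_v: v\in R\}$.\;
For each $v\in R$, place a token of weight $1$ at $v$ and assign it to $P_v$.\;
\While{$\mathcal P\neq\emptyset$}{
    Delete from $\mathcal P$ a path $P$ of least load.\;
    \ForEach{token assigned to $P$}{
        Advance the token along $P$ until it is at $r$ or on a path of $\mathcal P$.\label{step:move}\;
        \If{$\mathcal P\neq\emptyset$}{
            \textbf{Transfer:} assign the token to any path of $\mathcal P$ through its current vertex, and double its weight.\label{step:transfer}\;
        }
    }
}
\Return the union $T$ of the walks traced by the tokens.
\end{algorithm}

The transfer in Line~\ref{step:transfer} is always possible, even at $r$, because every proposed path contains $r$. In the final round all tokens are assigned to the one path left, and they follow it to $r$. Hence each token traces a walk from its terminal to $r$, and no token ever leaves $r$.

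\begin{proof}[Proof of Theorem~\ref{thm:restated}]
We need two facts about the run of the algorithm.

\begin{claim}\label{claim}
The following hold.
\begin{enumerate}
    \item All departures of tokens from a given vertex $x$ use the same arc.\label{c:arc}
    \item The final total weight of the tokens is at most $k(k+1)/2$.\label{c:weight}
\end{enumerate}
\end{claim}

\begin{proof}
By Line~\ref{step:move}, a token leaves $x$ only along the path $P$ just deleted, and only if no remaining path contains $x$. So $P$ must be the last proposed path through $x$ to be deleted. That path has just one arc out of $x$, which proves part~\ref{c:arc}.

In a round that starts with $j\ge2$ paths, their loads sum to the total weight, so the deleted path carries at most a $1/j$ fraction of it. Doubling this share multiplies the total by at most $1+1/j$. The final round changes no weight. The total starts at $k$, so it ends at no more than
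\[
    k\prod_{j=2}^{k}\frac{j+1}{j}=\frac{k(k+1)}{2}.\qedhere
\]
\end{proof}

By part~\ref{c:arc} and Lemma~\ref{lem:tree}, $T$ is an $r$-arborescence containing $R$, and the path in $T$ from a terminal to $r$ is the walk of its token. A token follows a single monochromatic path between transfers, so if it transfers $t$ times, its walk has at most $t$ color switches. Its final weight is $2^t$, and part~\ref{c:weight} gives $t\le\log_2\frac{k(k+1)}{2}$.

Finally, the running time is polynomial: there are $k$ rounds, each token crosses fewer than $n$ arcs in all, and every weight is an integer no larger than $k^2$.
\end{proof}

\end{document}
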